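# Hermitian two-body Hamiltonians beyond the electron cusp barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electronic energies computed from $M$ orbitals typically converge like $1/M$, because products of orbitals resolve the cusps of the wave function poorly. The established remedies leave the orbital basis, make the Hamiltonian non-Hermitian, or come without an error bound. In this paper, the barrier is broken by changing only the Coulomb potential at short distances. The new potential is generated by a positive weight that acts as an exact quadrature formula for products of cusp functions. For any number of electrons in a periodic cell, we prove that this change, made within distance $\varepsilon$, moves each eigenvalue by $O(\varepsilon^s)$ for every $s<7$. This yields plane-wave and finite difference Hamiltonians with error $O(M^{-\tau})$ for any prescribed $\tau<7/3$. They are Hermitian, contain only one- and two-body terms, and have a diagonal interaction on a grid.

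## 1. Introduction

Many methods of electronic structure theory start from a Hermitian Hamiltonian with one- and two-body terms in $M$ orbitals. Configuration interaction, coupled cluster, tensor network and quantum algorithms all take such a Hamiltonian as input. Uniform grids are particularly convenient, since the interaction is then diagonal [1].

The accuracy of this starting point is limited by the cusps of the wave function at particle collisions [14]. For helium, truncation at angular momentum $\ell$ leaves an error of order $\ell^{-3}$ [12], which corresponds to $M^{-1}$. The same rate is found for plane waves [19]. The eigenvalue asymptotics in [20] indicate that a better choice of orbitals does not help.

Several remedies have been developed. Explicitly correlated methods put interelectronic distances into the trial function. Partial-wave analyses of pair energies then give $\ell^{-7}$, or $M^{-7/3}$ [11, 15], but integrals over three or more electrons appear. Transcorrelation [3] moves the correlation factor into the Hamiltonian, which becomes non-Hermitian and acquires three-body terms; the rate $M^{-5/3}$ is reported in [18]. Canonical transcorrelation [22] restores a Hermitian two-body form by truncating a commutator expansion, without an error bound. The regularity gained from correlation factors is studied in [5, 13, 23].

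The closest work concerns pseudopotentials. Norm conservation goes back to [10], its connection with Hermiticity to [21], and a mathematical study for Kohn–Sham models is given in [4]. Lepage [16] explains how to match short-range potentials order by order in two-body problems. Smooth replacements of the Coulomb potential have been tested numerically for the electron–electron interaction [17] and for nuclei [9]. To our knowledge, the following question has remained open: *is there a Hermitian two-body Hamiltonian, constructed without knowledge of the state, whose many-electron eigenvalues provably converge faster than $1/M$?*

In this paper, we answer it affirmatively, with any rate $M^{-\tau}$, $\tau<7/3$ (Theorem 6.1). The rate of explicitly correlated pair theory is thus attained, up to an arbitrarily small loss, for every number of electrons and every eigenvalue. The idea of requiring exactness on a non-polynomial function space comes from the summation-by-parts (SBP) theory of Glaubitz, Nordström and Öffner [8]. They show that a diagonal-norm SBP operator $P^{-1}Q$ can be exact on a prescribed function space precisely when $P$ is a positive quadrature formula for derivatives of products from that space. We write the operator of a colliding pair in a similar form, choose a space of cusp functions, and design the weight instead of the potential. The many-electron error then becomes a quadrature error, which can be estimated even where several particles collide at once.

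Section 2 introduces the Hamiltonians, and Section 3 derives their mimetic properties. Section 4 relates accuracy to quadrature and contains the main estimate. Exact weights are constructed in Section 5 and applied to uniform grids in Section 6. Section 7 concludes.

## 2. Pair potentials generated by weights

We first fix the class of problems and then describe the modification of the potential.

### 2.1. The Coulomb Hamiltonian

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$. Consider electrons $x_1,\dots,x_N\in\mathbb T$ and finitely many nuclei at distinct points $R_k$. A *pair* $\alpha$ consists of an electron and a nucleus, or of two electrons. Its relative coordinate is, respectively,
$$r_\alpha=x_i-R_k\qquad\text{or}\qquad r_\alpha=(x_i-x_j)/\sqrt2 .$$
Thus $|r_\alpha|$ is the distance to the flat subtorus $\Sigma_\alpha=\{r_\alpha=0\}\subset\mathbb T^N$.

Write $B_t$ for the ball of radius $t$ about $0\in\mathbb R^3$. Fix $r_0>0$ so small that each tube $\{|r_\alpha|<4r_0\}$ is isometric to $B_{4r_0}\times\Sigma_\alpha$, and that tubes about disjoint subtori are disjoint. Let $\zeta\in C_c^\infty(B_{r_0})$ be radial with $\zeta=1$ on $B_{r_0/2}$. We consider
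$$H=-\Delta+V,\qquad V=V_0+\sum_\alpha q_\alpha Y(r_\alpha),\qquad Y(r)=\frac{\zeta(r)}{|r|}. \tag{2.1}$$
Here $V_0$ is real and smooth, the $q_\alpha$ are real and nonzero, and $V$ is symmetric in the electrons. After scaling, (2.1) covers the periodic Coulomb interaction in a cubic cell of any size, with any smooth external potential.

All operators are restricted to functions that are antisymmetric within each of two fixed spin groups. The eigenvalues of $H$ are $E_1\le E_2\le\cdots$. Constants $C$ may depend on $V$, $N$, the eigenvalue index and the exponents in the statements, but not on $\varepsilon$ or on the grid.

Fix a pair $\alpha$ and use coordinates $(r,y)\in B_{4r_0}\times\Sigma_\alpha$. If the tube of $\beta\ne\alpha$ meets that of $\alpha$, then
$$r_\beta(r,y)=r_\beta(0,y)+c_\beta r,\qquad |c_\beta|\le1,$$
and $y\mapsto r_\beta(0,y)$ is affine of rank three. We may therefore take $s=r_\beta$ as three of the integration variables on $\Sigma_\alpha$. For $|r|\le r_0$, integrable $k$ supported in $B_{2r_0}$ and Lipschitz $f$, this gives
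$$\Big|\int_{\Sigma_\alpha}k(r_\beta)f(y)\,dy\Big|\le C\|f\|_{\rm Lip}\Big(\Big|\int k\,ds\Big|+\int|s||k(s)|\,ds\Big), \tag{2.2}$$
where $\|f\|_{\rm Lip}$ includes the supremum norm. It also shows that
$$\rho(y)=\min\Big\{r_0,\ \min_{\beta\ne\alpha}|r_\beta(0,y)|\Big\}\qquad\text{satisfies}\qquad|\{\rho\le t\}|\le Ct^3 . \tag{2.3}$$
For $N=1$, the set $\Sigma_\alpha$ is a point and $dy$ is the counting measure.

### 2.2. Weights and modified Hamiltonians

For a charge $q$, put
$$\phi(r)=\sum_{n\ge0}\frac{(q|r|)^n}{n!\,(n+1)!},\qquad P=\phi^2 .$$
Then $\Delta\phi=q\phi/|r|$. We decrease $r_0$ so that $\phi\ge1/2$ on $B_{4r_0}$ for each of the charges $q_\alpha$.

**Definition 2.1 (Weights).** A *weight* is a family of smooth, positive, radial functions $\tilde P$ on $B_{4r_0}$, indexed by small $\varepsilon>0$, such that

1. $\tilde P=P$ for $|r|\ge\varepsilon$, and $\tilde P(0)=1$;
2. $|\nabla^n\tilde P|\le C_n\varepsilon^{1-n}$ on $B_\varepsilon$ for all $n\ge1$.

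Its *pair potential* is $v=\Delta\tilde\phi/\tilde\phi$, where $\tilde\phi=\sqrt{\tilde P}$.

The differences $\omega=\tilde P-P$, $\eta=\tilde\phi-\phi$ and $D=v-q/|r|$ vanish for $|r|\ge\varepsilon$. Moreover,
$$|\omega|+|\eta|\le C\varepsilon,\qquad|D|\le\frac C{|r|},\qquad|\nabla\log\tilde P|\le C,\qquad|\nabla^nv|\le C_n\varepsilon^{-1-n}. \tag{2.4}$$
Choose one weight for each value of the charge, and set
$$\tilde H=-\Delta+\tilde V,\qquad\tilde V=V+\sum_\alpha D_\alpha(r_\alpha).$$
The potential $\tilde V$ is smooth. The eigenvalues of $\tilde H$ are denoted by $\tilde E_j$.

**Definition 2.2 (Discrete Hamiltonians).** Let $M=(2K+1)^3$. By $H_K$ we mean any of the following:

- (a) the Galerkin projection of $\tilde H$ onto the $M$ plane waves $e^{ik\cdot x}$, $|k|_\infty\le K$, for each electron;
- (b) the Fourier discretization of $-\Delta$ on the uniform grid with $M$ points in $\mathbb T$, plus the diagonal matrix of the values of $\tilde V$;
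- (c) the operator in (b), with the standard central second differences of order $2m$ in place of the Fourier discretization.

Each $H_K$ is Hermitian. If $V$ has only one- and two-body terms, so does $H_K$.

## 3. Mimetic properties

Next, we show that $\tilde H$ shares the integration by parts structure and the basic regularity of $H$. Together they give a formula for the eigenvalue error.

### 3.1. Integration by parts

Define
$$Lf=P^{-1}\operatorname{div}(P\nabla f),\qquad\tilde Lf=\tilde P^{-1}\operatorname{div}(\tilde P\nabla f).$$
Then $(-\Delta+q/|r|)(\phi f)=-\phi Lf$ and $(-\Delta+v)(\tilde\phi f)=-\tilde\phi\tilde Lf$. The weight thus plays the role of the diagonal norm of an SBP operator.

The field $J=\phi\nabla\tilde\phi-\tilde\phi\nabla\phi$ is bounded and vanishes for $|r|\ge\varepsilon$. It satisfies
$$\operatorname{div}J=D\phi\tilde\phi. \tag{3.1}$$
Hence $\int D\phi\tilde\phi\,dr=0$. Since $\phi\tilde\phi=1+O(\varepsilon)$ on $B_\varepsilon$, we obtain
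$$\Big|\int D\,dr\Big|+\int|r||D|\,dr\le C\varepsilon^3 . \tag{3.2}$$

### 3.2. Uniform regularity

We use the following consequence of the interior $L^p$ estimates [7, Chapter 9]. Let $u\in H^1$ solve $\Delta u+\mathbf b\cdot\nabla u+cu=g$ in a ball, with $\mathbf b,c,g$ bounded. Then, on a smaller ball and for $0<\theta<1$,
$$\|u\|_{C^{1,\theta}}\le C\big(\|u\|_{L^2}+\|g\|_{L^\infty}\big). \tag{3.3}$$
The constant depends on the coefficients only through their bounds.

**Lemma 3.1.** *Fix $j$. For small $\varepsilon$, we have $|\tilde E_j-E_j|\le C\varepsilon$. There are real eigenfunctions $\psi$ and $\tilde\psi$ for $E_j$ and $\tilde E_j$ with*
$$\langle\psi,\tilde\psi\rangle\ge\tfrac12,\qquad\|\psi\|_{\rm Lip}+\|\tilde\psi\|_{\rm Lip}\le C .$$

*Proof.* By (2.4), $|D|\le C\varepsilon|r|^{-2}$. Hardy's inequality bounds the form of $\tilde V-V$ by $C\varepsilon(H+C)$, and the min–max principle gives the first claim.

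Let $\tilde\psi$ be a normalized real eigenfunction. Following [13], put $F=\sum_\beta(\zeta\log\tilde\phi_\beta)(r_\beta)$. Since $\Delta\log\tilde\phi=v-|\nabla\log\tilde\phi|^2$, both $\nabla F$ and $\Delta F-\tilde V$ are bounded uniformly in $\varepsilon$. The function $u=e^{-F}\tilde\psi$ solves
$$\Delta u+2\nabla F\cdot\nabla u=(\tilde V-\Delta F-|\nabla F|^2-\tilde E_j)u .$$
So (3.3) gives $\|\tilde\psi\|_{\rm Lip}\le C$. The same argument applies to eigenfunctions of $H$.

Finally,
$$\|(H-\tilde E_j)\tilde\psi\|_{L^2}\le C\sum_\beta\|D_\beta\|_{L^2}\le C\varepsilon^{1/2}.$$
Let $\psi$ be the projection of $\tilde\psi$ onto the eigenspace of $E_j$. This eigenvalue is isolated, so $\|\psi-\tilde\psi\|_{L^2}\le C\varepsilon^{1/2}$. ∎

### 3.3. An error identity

Write $E=E_j$ and $\tilde E=\tilde E_j$. In the tube of a fixed pair $\alpha$, set
$$W=V-\frac q{|r|},\qquad\tilde W=\tilde V-v,\qquad\chi=\frac\psi\phi,\qquad\tilde\chi=\frac{\tilde\psi}{\tilde\phi}.$$
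The functions $\chi$ and $\tilde\chi$ are uniformly Lipschitz. With derivatives taken in all variables $(r,y)$, they solve
$$\operatorname{div}(P\nabla\chi)=P(W-E)\chi,\qquad\operatorname{div}(\tilde P\nabla\tilde\chi)=\tilde P(\tilde W-\tilde E)\tilde\chi. \tag{3.4}$$

**Lemma 3.2.** *We have $(\tilde E-E)\langle\psi,\tilde\psi\rangle=\sum_\alpha I_\alpha$, where*
$$I_\alpha=\int\omega\,\big[\nabla\chi\cdot\nabla\tilde\chi+(W-E)\chi\tilde\chi\big]+\int\tilde\phi\,\eta\,\big[\tilde W-W+E-\tilde E\big]\chi\tilde\chi . \tag{3.5}$$
*Both integrals extend over $B_\varepsilon\times\Sigma_\alpha$.*

*Proof.* Symmetry of $H$ gives the first identity with $I_\alpha=\int D_\alpha\psi\tilde\psi$. Test the two equations in (3.4) with $(\eta/\phi)\tilde\chi$ and $(\eta/\tilde\phi)\chi$, respectively. Since $P\nabla(\eta/\phi)=\tilde P\nabla(\eta/\tilde\phi)=J$, we find
$$\int\phi\eta\,\big[\nabla\chi\cdot\nabla\tilde\chi+(W-E)\chi\tilde\chi\big]=-\int\tilde\chi\,J\cdot\nabla_r\chi,$$
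$$\int\tilde\phi\eta\,\big[\nabla\chi\cdot\nabla\tilde\chi+(\tilde W-\tilde E)\chi\tilde\chi\big]=-\int\chi\,J\cdot\nabla_r\tilde\chi .$$
By (3.1), the right-hand sides add up to $\int D\phi\tilde\phi\,\chi\tilde\chi=I_\alpha$. On the left, use $(\phi+\tilde\phi)\eta=\omega$. ∎

The first term in (3.5) is the error made by integrating an energy density with the weight $\tilde P$ instead of $P$.

## 4. Pair potentials and quadrature formulas

We now identify the functions for which this quadrature should be exact, and prove that exactness on them suffices.

### 4.1. Cusp functions and exact weights

The equation $L\xi=0$ has solutions $\xi_i(r)=r_i\,a(|r|)$, $i=1,2,3$. The function $a$ is determined by the Volterra equation
$$a(0)=1,\qquad a'(s)=-\frac1{s^4P(s)}\int_0^st^3P'(t)\,a(t)\,dt . \tag{4.1}$$
Define $\tilde\xi_i=r_i\tilde a(|r|)$ in the same way from $\tilde P$. Gronwall's inequality bounds $a'$ and $\tilde a'$ uniformly. Therefore
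$$|\nabla\xi-I|+|\nabla\tilde\xi-I|\le C|r| . \tag{4.2}$$
Let $\mu$ be the regular radial solution of $L\mu=1$ with $\mu(0)=0$, and put
$$\mathcal F=\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,\mu\}.$$
The space $\phi\mathcal F$ contains the $s$-wave cusp, its first energy correction, and the $p$-wave cusps.

**Definition 4.1 (Exact weights).** A weight is *exact* if
$$\int_{B_\varepsilon}g\,\tilde P\,dr=\int_{B_\varepsilon}g\,P\,dr$$
holds for all polynomials $g$ of degree at most two and for all products $g=\nabla\xi_i\cdot\nabla\tilde\xi_l$.

By rotational symmetry, these are three scalar conditions:
$$\int\omega\,dr=0,\qquad\int\omega\,|r|^2\,dr=0,\qquad\int\omega\,\Gamma\,dr=0. \tag{4.3}$$
Here $s=|r|$ and
$$\Gamma=\sum_i\nabla\xi_i\cdot\nabla\tilde\xi_i=3a\tilde a+s(a\tilde a)'+s^2a'\tilde a'.$$
The first condition is norm conservation in the sense of [10].

### 4.2. A necessary and sufficient condition

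Call $\tilde L$ *$\mathcal F$-exact* if every $f\in\mathcal F$ agrees for $|r|\ge\varepsilon$ with a $C^1$ function $\tilde f$ that satisfies $\tilde L\tilde f=Lf$. The next result is the counterpart of the characterization in [8].

**Proposition 4.2.** *For small $\varepsilon$, the operator $\tilde L$ is $\mathcal F$-exact if and only if the first and third conditions in (4.3) hold.*

*Proof.* The Dirichlet problem for $\tilde L$ on $B_\varepsilon$ is uniquely solvable. The only candidate for $f=\mu$ is therefore radial. By the divergence theorem, its normal derivative matches that of $\mu$ if and only if $\int_{B_\varepsilon}\tilde P=\int_{B_\varepsilon}P$.

The only candidate for $f=\xi_i$ is a multiple of $\tilde\xi_i$. Green's formula gives
$$\int\omega\,\nabla\xi_i\cdot\nabla\tilde\xi_i\,dr=\tfrac{4\pi}3\,\varepsilon^4P(\varepsilon)\,(a\tilde a'-\tilde aa')(\varepsilon).$$
This vanishes if and only if the normal derivatives match. ∎

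The second condition in (4.3) will remove the remaining error of order $\varepsilon^6$.

### 4.3. The error of an exact weight

Fix $0<\theta<1$. We say that a function on $B_{1/4}$ belongs to the class $\mathcal C$ if it is a sum of

- a polynomial of degree at most two, with coefficients bounded by $C$;
- an odd function bounded by $C|z|^{1+\theta}$;
- an even function bounded by $C|z|^{2+\theta}$.

This class is closed under sums and products, and it contains every function with a bounded $C^3$ norm. Since $\omega$ is even, an exact weight satisfies
$$\Big|\int\omega(r)f(r/\rho)\,dr\Big|\le C\varepsilon^4(\varepsilon/\rho)^{2+\theta}\qquad\text{for } f\in\mathcal C,\ \rho\ge4\varepsilon . \tag{4.4}$$
The following lemma is proved in Appendix A.

**Lemma 4.3.** *Let $\mathbf b$ be a bounded odd vector field on $B_{1/4}$. Let $\Xi=(\Xi_1,\Xi_2,\Xi_3)$ be odd and $C^1$, with $\Delta\Xi_i+\mathbf b\cdot\nabla\Xi_i=0$ and $|\nabla\Xi-I|\le C|z|$. Suppose that*
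$$\Delta u+\mathbf b\cdot\nabla u=g,\qquad\|u\|_{C^{1,\theta}}+\|g\|_{C^{1,\theta}}\le C .$$
*Then $u\in\mathcal C$. Moreover, $\nabla u=\nabla(\mathbf c\cdot\Xi)+S$, where $\mathbf c=\nabla u(0)$, the components of $S$ lie in $\mathcal C$, and $S(0)=0$.*

**Theorem 4.4.** *If the weights are exact, then for every $j$, every $0<\theta<1$ and all small $\varepsilon$,*
$$|\tilde E_j-E_j|\le C\varepsilon^{6+\theta}.$$

*Proof.* Fix $\alpha$, and put $f=\chi\tilde\chi$ and $f_0(y)=f(0,y)$. Split (3.5) as $I_\alpha=A_1+A_2+A_3$, with
$$A_1=\int\tilde\phi\eta\,(\tilde W-W+E-\tilde E)f,\qquad A_2=\int\omega Wf_0,\qquad A_3=\int\omega G,$$
$$G=\nabla\chi\cdot\nabla\tilde\chi-Ef+W(f-f_0).$$
Note that $\int(|\omega|+|\eta|)\,dr\le C\varepsilon^4$.

*Step 1: the term $A_1$.* We have $\tilde W-W=\sum_{\beta\ne\alpha}D_\beta(r_\beta)$. For each fixed $r$, (2.2) and (3.2) give $|\int D_\beta f\,dy|\le C\varepsilon^3$. Hence
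$$|A_1|\le C\varepsilon^7+C\varepsilon^4|\tilde E-E| .$$

*Step 2: the term $A_2$.* For $|r|\le\varepsilon$, we have $W=V_0+\sum_{\beta\ne\alpha}q_\beta Y(r_\beta)$. The weight is exact for quadratic polynomials, so $V_0$ contributes $O(\varepsilon^7)$. A pair $\beta$ whose tube meets that of $\alpha$ contributes
$$q_\beta\int_{\Sigma_\alpha}k(r_\beta(0,y))\,f_0(y)\,dy,\qquad k(s)=\int\omega(r)\,Y(s+c_\beta r)\,dr .$$
Here $\int k=\int\omega\int Y=0$. For $|s|\ge2\varepsilon$, Taylor expansion to degree two gives $|k(s)|\le C\varepsilon^7|s|^{-4}$. Also,
$$\int_{B_{2\varepsilon}}|k|\le\int|\omega|\int_{B_{3\varepsilon}}|Y|\le C\varepsilon^6.$$
Thus $\int|s||k|\,ds\le C\varepsilon^7\log(1/\varepsilon)$, and (2.2) yields $|A_2|\le C\varepsilon^7\log(1/\varepsilon)$.

*Step 3: the term $A_3$ near multiple collisions.* The Lipschitz bounds give, for $|r|\le\varepsilon$,
$$|G|\le C+C\varepsilon|W|\le C+C\varepsilon\sum_{\beta\ne\alpha}|r_\beta|^{-1}\mathbf 1_{\{|r_\beta|\le\varepsilon\}}.$$
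By (2.3) and the change of variables behind (2.2), $\int_{\{\rho\le4\varepsilon\}}|G|\,dy\le C\varepsilon^3$ for each such $r$. The region $\rho\le4\varepsilon$ therefore contributes $O(\varepsilon^7)$.

*Step 4: the term $A_3$ elsewhere.* We use regularity along $\Sigma_\alpha$ on the scale of the distance to the other singularities, in the spirit of [6]. Fix $y_0$ with $\rho=\rho(y_0)>4\varepsilon$. On the ball of radius $\rho/2$ about $(0,y_0)$, we have $\tilde W=W$ and $|\nabla^nW|\le C_n\rho^{-1-n}$. Write
$$\chi(\rho z,y_0+\rho w)=c_0+\rho X(z,w),\qquad c_0=\chi(0,y_0).$$
Then $X$ and $\nabla X$ are bounded on the ball of radius $1/2$, and (3.4) becomes
$$\Delta X+\mathbf b\cdot\nabla_zX=\rho(W-E)(c_0+\rho X),\qquad\mathbf b(z)=\rho\,(\nabla\log P)(\rho z).$$
As a function of $(z,w)$, the coefficient $\rho(W-E)$ has uniformly bounded derivatives of every order. The drift $\mathbf b$ is bounded, odd and independent of $w$. We may thus differentiate in $w$ and apply (3.3) repeatedly. This bounds $X$ and its $w$-derivatives up to order three in $C^{1,\theta}$ on the ball of radius $1/4$.

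On the slice $w=0$, we consequently have
$$\Delta_zX+\mathbf b\cdot\nabla_zX=g,\qquad g=\rho(W-E)(c_0+\rho X)-\Delta_wX,$$
with $g$ bounded in $C^{1,\theta}$. Each component of $\nabla_wX$ satisfies an equation of the same kind. By (4.2), Lemma 4.3 applies with $\Xi(z)=\xi(\rho z)/\rho$. It gives
$$X\in\mathcal C,\qquad\nabla_wX\in\mathcal C,\qquad\nabla_zX=\nabla(\mathbf c\cdot\Xi)+S .$$
The same argument applies to $\tilde\chi$, uniformly in $\varepsilon$ by (2.4). We mark the resulting objects with a tilde.

On the slice,
$$G=\nabla_zX\cdot\nabla_z\tilde X+\nabla_wX\cdot\nabla_w\tilde X-E(c_0+\rho X)(\tilde c_0+\rho\tilde X)+\rho W\,(c_0\tilde X+\tilde c_0X+\rho X\tilde X).$$
The last three terms belong to $\mathcal C$. To treat the first, write $\nabla(\mathbf c\cdot\Xi)=\mathbf c+\mathbf n$, where $\mathbf n$ is even and $O(|z|)$. The odd part of $\tilde S$ is $O(|z|)$, and its even part is $O(|z|^2)$. Hence $\mathbf n\cdot\tilde S\in\mathcal C$, and likewise $\tilde{\mathbf n}\cdot S\in\mathcal C$. It follows that
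$$G(r,y_0)=\sum_{i,l}\mathbf c_i\tilde{\mathbf c}_l\,(\nabla\xi_i\cdot\nabla\tilde\xi_l)(r)+G_1(r/\rho),\qquad G_1\in\mathcal C .$$
By exactness, the sum does not contribute to $\int\omega G\,dr$. So (4.4) gives
$$\Big|\int\omega\,G(r,y_0)\,dr\Big|\le C\varepsilon^{6+\theta}\rho(y_0)^{-2-\theta}.$$
By (2.3), $\rho^{-2-\theta}$ is integrable on $\Sigma_\alpha$. Together with Step 3, this proves $|A_3|\le C\varepsilon^{6+\theta}$.

*Step 5: conclusion.* Summing over $\alpha$ and using Lemmas 3.1 and 3.2, we get
$$\tfrac12|\tilde E-E|\le C\varepsilon^{6+\theta}+C\varepsilon^4|\tilde E-E|.$$
For small $\varepsilon$, the last term can be absorbed on the left. ∎

## 5. Construction of exact weights

It remains to solve (4.3) with a positive weight. Unlike in [8], one condition is nonlinear, because $\tilde\xi$ depends on $\tilde P$. We satisfy the two linear conditions explicitly and keep one parameter for the third.

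**Theorem 5.1.** *An exact weight exists for every $q\ne0$.*

*Proof.* Put $z=r/\varepsilon$ and $\lambda=q\varepsilon$, and write $P=1+\lambda p_\lambda(z)$. As a function of $s=|z|\in[0,1]$, the profile $p_\lambda$ is smooth and equals $s+O(\lambda)$ in every $C^n$ norm.

The functions $1,|z|,|z|^2$ are linearly independent on the shell $1/2<|z|<1$. We can therefore choose smooth radial functions $\sigma_0,\sigma_1,\sigma_2$, compactly supported in this shell, with
$$\int\sigma_i|z|^l\,dz=\delta_{il},\qquad i,l\in\{0,1,2\}.$$
Let $\kappa\in C_c^\infty(B_\nu)$ be radial, with $\nu<1/2$, $0\le\kappa\le1$ and $\kappa=1$ near $0$. Define
$$e_{\lambda,t}=-\kappa p_\lambda+\sigma_0\int\kappa p_\lambda\,dz+\sigma_2\int\kappa p_\lambda|z|^2\,dz+t\sigma_1,\qquad\tilde P=P+\lambda e_{\lambda,t}. \tag{5.1}$$
The profile $\tilde p=p_\lambda+e_{\lambda,t}$ vanishes near $0$ and is smooth. For bounded $t$ and small $\varepsilon$, the function $\tilde P$ is positive and satisfies Definition 2.1. The first two conditions in (4.3) hold for every $t$.

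We expand the third condition. In the scaled variable, (4.1) gives $a=1+\lambda a_1+O(\lambda^2)$ in $C^1[0,1]$, where $a_1(0)=0$ and $(s^4a_1')'=-s^3p_\lambda'$. Integrating once,
$$3a_1+sa_1'=-p_\lambda .$$
The same holds for $\tilde a$ and $\tilde p$. Therefore
$$\Gamma=3-\lambda(p_\lambda+\tilde p)+O(\lambda^2).$$
Since $\int e_{\lambda,t}\,dz=0$, we obtain, uniformly for bounded $t$,
$$\int\omega\,\Gamma\,dr=-\varepsilon^3\lambda^2\big(\Psi(t)+O(\lambda)\big),\qquad\Psi(t)=\int\big(2|z|\,e_{0,t}+e_{0,t}^2\big)\,dz .$$

As $\nu\to0$, we have $e_{0,t}\to t\sigma_1$ in $L^2$, so $\Psi(t)\to2t+t^2\|\sigma_1\|_{L^2}^2$. This limit has opposite signs at $t_\pm=\pm\|\sigma_1\|_{L^2}^{-2}$. Fix $\nu$ so small that $\Psi(t_-)<0<\Psi(t_+)$. For all small $\varepsilon$, the continuous function $t\mapsto\int\omega\Gamma\,dr$ then has a zero in $[t_-,t_+]$. ∎

**Remark 5.2.** Each pair potential is obtained from (5.1) by solving one scalar equation. It depends on $q$ and $\varepsilon$, but not on the number of electrons, the positions of the nuclei, or the state.

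## 6. Convergence on uniform grids

The potential $\tilde V$ varies on the scale $\varepsilon$. A grid that is only slightly finer therefore resolves it, and we arrive at our main result.

**Theorem 6.1.** *Let the weights be exact, let $0<\delta<1$, and set $\varepsilon=K^{-1+\delta}$. In case (c) of Definition 2.2, assume $m\ge9/\delta$. Then, for every $j$, every $\tau<7(1-\delta)/3$ and all large $M$,*
$$|E_j(H_K)-E_j|\le CM^{-\tau}.$$

*Proof.* By Theorem 4.4, it suffices to prove $|E_j(H_K)-\tilde E_j|\le CK^{-7}$.

Put $b=\lfloor K^{1-\delta/2}\rfloor$. Let $U$ be the truncation of the Fourier series of $\tilde V$ to the modes $k\in\mathbb Z^{3N}$ with $|k|_\infty\le b$. By (2.4), for every $n>3N$,
$$\|\tilde V-U\|_\infty\le C_n\varepsilon^{-1}b^{3N}(\varepsilon b)^{-n}.$$
This is $O(K^{-7})$ for large $n$, because $\varepsilon b\ge K^{\delta/2}/2$. We may therefore replace $\tilde V$ by $U$ in both $\tilde H$ and $H_K$.

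Let $A$ be either of the resulting operators. In the Fourier basis, $A=t(k)+B$, where the kinetic symbol and the potential part satisfy
$$t(k)\ge\frac4{\pi^2}|k|^2,\qquad\|B\|\le\|U\|_\infty\le\frac C\varepsilon.$$
The operator $B$ couples $k$ and $k'$ only if $|k|_\infty$ and $|k'|_\infty$ differ by at most $b$. This includes the aliased entries on a grid, since $|k_i|$ is the distance to $0$ in $\mathbb Z/(2K+1)\mathbb Z$.

Let $u_1,\dots,u_j$ be orthonormal eigenvectors for the first $j$ eigenvalues $\lambda_1,\dots,\lambda_j$ of $A$. By the min–max principle, $|\lambda_i|\le C/\varepsilon$. Let $\Pi_n$ be the projection onto the modes with $|k|_\infty>nb$. For $n\ge1$,
$$(t(k)-\lambda_i)\,\Pi_nu_i=-\Pi_nB\,\Pi_{n-1}u_i .$$
Since $\varepsilon b^2\ge K/4$, it follows that $\|\Pi_nu_i\|\le CK^{-1}\|\Pi_{n-1}u_i\|$. Hence
$$\|\Pi_9u_i\|\le CK^{-9},\qquad\|(A-\lambda_i)\Pi_9u_i\|\le CK^{-7}.$$

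Let $A_0$ be the compression of $A$ to the modes with $|k|_\infty\le9b$. The min–max principle gives $\lambda_j\le E_j(A_0)$. Applied to the span of the vectors $(1-\Pi_9)u_i$, it also gives $E_j(A_0)\le\lambda_j+CK^{-7}$.

For large $K$, no aliasing occurs among these modes. In cases (a) and (b), the compressions obtained from $\tilde H$ and from $H_K$ thus coincide. In case (c), they differ only in the kinetic symbol, by at most $CK^{-2m}b^{2m+2}\le CK^{2-m\delta}\le CK^{-7}$. ∎

Since $\delta$ is arbitrary, every rate $\tau<7/3$ is attained. For a fixed system, an energy tolerance $\mathrm{tol}$ is thus reached with $M=O(\mathrm{tol}^{-\gamma})$ orbitals, for any prescribed $\gamma>3/7$.

## 7. Concluding thoughts

We have shown that the $1/M$ barrier can be broken without giving up Hermiticity, the two-body form or a diagonal interaction. Only the short-range values of the pair potentials change. The mechanism resembles the one found in [8] for SBP operators: once the operator is written in terms of a positive weight, exactness on a non-polynomial function space becomes a quadrature condition. In the many-electron problem, the same condition also cancels the leading error from multiple collisions.

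The result is asymptotic and concerns energies in a periodic cell. We have not tracked the dependence of the constants on the number of electrons or on the nuclear charges, and we do not claim that the exponent $7/3$ is optimal. Optimized weights and a numerical comparison with transcorrelated methods are natural next steps.

## Appendix A. Proof of Lemma 4.3

We need a classical expansion at a point, which goes back to Bers [2].

**Lemma A.1.** *Let $n\in\{2,3\}$ and $0<\theta<1$. Suppose that $\|u\|_{C^1(B_{1/4})}\le C$ and $|\Delta u|\le C|z|^{n-2+\theta}$. Then there is a polynomial $p$ of degree at most $n$, with bounded coefficients, such that*
$$|u-p|+|z|\,|\nabla(u-p)|\le C|z|^{n+\theta}.$$
*If $u$ is even or odd,* ___then so is $p$___.

*Proof.* Let $\Phi(z,z')=-1/(4\pi|z-z'|)$, and let $\Phi_n$ be its Taylor polynomial of degree $n$ in $z$ at $0$. This polynomial is harmonic in $z$, and its term of degree $l$ is $O(|z|^l|z'|^{-1-l})$. Put
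$$u_1(z)=\int_{B_{1/4}}(\Phi-\Phi_n)(z,z')\,\Delta u(z')\,dz' .$$
For $|z'|\le2|z|$, estimate $\Phi$ and the terms of $\Phi_n$ separately. For $|z'|>2|z|$, use the remainder bound $C|z|^{n+1}|z'|^{-n-2}$. Treating the gradient in the same way, we get $|u_1|+|z||\nabla u_1|\le C|z|^{n+\theta}$.

The function $u-u_1$ is bounded and harmonic, and we take $p$ to be its Taylor polynomial of degree $n$. This proves the estimate on $B_{1/8}$. Outside that ball, it follows from the $C^1$ bound. The estimate determines $p$ uniquely, which gives the claim on parity. ∎

*Proof of Lemma 4.3.* Since $\mathbf b$ is odd, the even and odd parts $u_e,u_o$ of $u$ solve the equation with right-hand sides $g_e,g_o$. The $C^{1,\theta}$ bounds give
$$\nabla u_e=O(|z|^\theta),\qquad u_o=\mathbf c\cdot z+O(|z|^{1+\theta}),$$
$$g_e=g(0)+O(|z|^{1+\theta}),\qquad g_o=\nabla g(0)\cdot z+O(|z|^{1+\theta}).$$

For the even part, $\Delta\big(u_e-g(0)|z|^2/6\big)=O(|z|^\theta)$. By Lemma A.1 with $n=2$, $u_e$ is an even polynomial of degree at most two plus $O(|z|^{2+\theta})$. Thus $u\in\mathcal C$. In addition, $\nabla u_e$ is linear up to an odd remainder $O(|z|^{1+\theta})$.

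For the odd part, put $Z=u_o-\mathbf c\cdot\Xi$. Then $\nabla Z=O(|z|^\theta)$ and
$$\Delta Z=g_o-\mathbf b\cdot\nabla Z=O(|z|^\theta).$$
Lemma A.1 with $n=2$ provides an odd polynomial of degree at most two. It vanishes because $\nabla Z(0)=0$. So $\nabla Z=O(|z|^{1+\theta})$, and consequently
$$\Delta\big(Z-\tfrac1{10}|z|^2\,\nabla g(0)\cdot z\big)=O(|z|^{1+\theta}).$$
By Lemma A.1 with $n=3$, $\nabla Z$ is a homogeneous quadratic polynomial up to an even remainder $O(|z|^{2+\theta})$. Hence $S=\nabla u_e+\nabla Z$ has the stated properties. ∎
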